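\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,mathtools,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand\R{\mathbb R}
\newcommand\Rc{\mathrm{Rc}}
\newcommand\Hess{\mathrm{Hess}}
\newcommand\Vol{\mathrm{Vol}}
\newcommand\Diff{\mathrm{Diff}}
\newcommand\tr{\operatorname{tr}}
\newcommand\dv{\operatorname{div}}
\newcommand\ep{\varepsilon}
\newcommand\U{\mathcal U}
\newcommand\K{\mathcal K}
\newcommand\hG{\widehat G}

\title{The attractor mechanism for the generalized Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the generalized Ricci flow near compact Ricci-flat metrics when the 3-form is not exact. A Ricci-flat metric is stable up to scaling if and only if it locally maximizes Perelman's lambda-functional and locally minimizes, among Ricci-flat metrics, the Hodge norm of the class of the 3-form. In that case $t^{-1/3}g_t$ converges. No integrability is assumed. For metrics with a parallel spinor, the flow at large volume follows the gradient flow of the Hodge norm across the moduli space. As a consequence, it converges to attractor Calabi--Yau threefolds, and it locally inverts the period map of $\mathrm G_2$-manifolds.
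\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a compact connected oriented manifold of dimension $n\geq3$. A family of metrics $g_t$ and closed 3-forms $H_t$ solves the {\em generalized Ricci flow} (gRF) if
\begin{equation}\label{grf}
\partial_tg_t=-2\,\Rc_{g_t}+\tfrac12H_t^2,\qquad \partial_tH_t=-dd^*_{g_t}H_t,
\end{equation}
where $H^2_{ij}=H_{ikl}H_j{}^{kl}$. The class $c=[H_t]\in H^3(M,\R)$ is constant in time. We call it the {\em flux}.

\smallskip
The system \eqref{grf} is the one-loop renormalization group flow of the nonlinear sigma model; see \cite{GFS} for its role in generalized and complex geometry. By \cite{OSW}, it is the gradient flow, up to diffeomorphisms, of
\[
\lambda(g,H)=\inf\left\{\int_M\left(R_g-\tfrac1{12}|H|^2+|df|^2\right)e^{-f}dV_g~\Big|~\int_Me^{-f}dV_g=1\right\}.
\]
Perelman's functional is $\lambda(g)=\lambda(g,0)$.

Haslhofer and M\"uller \cite{HM} proved that a Ricci-flat metric $\hat g$ is dynamically stable under the Ricci flow exactly when it is a local maximizer of $\lambda(g)$. Raffero and Vezzoni \cite{RV} obtained the corresponding theorem for the gRF with zero flux, and Lee \cite{Lee1,Lee2} treated perturbations of steady solitons that preserve the flux. Recently, Streets \cite{St26} proved that on a Calabi--Yau manifold the pluriclosed flow converges to a Ricci-flat K\"ahler metric from any initial pluriclosed metric. There too the flux is zero.

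In all these results the flow converges to a steady soliton. No soliton with non-zero flux exists near $(\hat g,0)$ (Remark \ref{nosol}), so they do not apply to a general small closed 3-form. We show that such a form makes the metric expand like $t^{1/3}$ and moves it along the moduli space of Ricci-flat metrics. The distance travelled need not become small with $H$. The motion is governed by the scale-invariant {\em Hodge energy}
\[
E_c(g)=\Vol(g)^{\frac6n-1}\int_M|H_g|^2\,dV_g,
\]
where $H_g$ is the $g$-harmonic representative of $c$.

\smallskip
The {\em normalization} of a pair $(g,H)$ is $\Vol(g)^{-2/n}(g,H)$. Given $c\neq0$, we call a unit-volume Ricci-flat metric $\hat g$ {\em $c$-stable} if for every neighbourhood $\mathcal W$ of $(\hat g,0)$ there is a neighbourhood $\mathcal V$ with the following property: each solution starting in $\mathcal V$ whose flux is a non-zero multiple of $c$ exists for all $t\ge0$, and its normalization stays in $\mathcal W$ modulo $\Diff_0$. A solution with flux $c\ne0$ is {\em asymptotic to} a unit-volume Ricci-flat metric $g_\infty$ if it exists for all $t\geq0$ and, for some $\psi_t\in\Diff_0$,
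\begin{equation}\label{asym}
t^{-1/3}\,\psi_t^*g_t\longrightarrow\Big(\frac{3E_c(g_\infty)}{2n}\Big)^{1/3}g_\infty,\qquad \psi_t^*H_t\longrightarrow H_{g_\infty}.
\end{equation}

\begin{theorem}\label{main1}
Let $\hat g$ be a unit-volume Ricci-flat metric on $M$ and let $c\in H^3(M,\R)$ be non-zero. Then $\hat g$ is $c$-stable if and only if
\begin{enumerate}[\rm(i)]
\item $\hat g$ is a local maximizer of Perelman's functional, and
\item $\hat g$ is a local minimizer of $E_c$ among Ricci-flat metrics.
\end{enumerate}
In this case, every solution starting close enough to $(\hat g,0)$ whose flux is a non-zero multiple of $c$ is asymptotic to a Ricci-flat metric $g_\infty$ with $E_c(g_\infty)=E_c(\hat g)$.
\end{theorem}

Here the moduli space may be singular and the minimum may be degenerate. The convergence comes from the next result, which needs no stability hypothesis.

\begin{theorem}\label{main2}
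Consider a solution of the gRF on $[0,\infty)$ with flux $c\neq0$. Assume that its normalizations $(\bar g_t,\bar H_t)$ lie in a compact set modulo diffeomorphisms fixing $c$, and that $|\Rc_{\bar g_t}|_{\bar g_t}+|\bar H_t|_{\bar g_t}\to0$ uniformly. Then the solution is asymptotic to a Ricci-flat metric $g_\infty$. If $g_\infty$ is integrable, it is a critical point of $E_c$ among Ricci-flat metrics.
\end{theorem}

For a unit-volume Ricci-flat metric $z$, let $\K_z$ be the space of trace-free, divergence-free tensors in the kernel of the Lichnerowicz Laplacian, and let $\Pi_z$ be the $L^2$-projection onto it. We call $z$ {\em integrable} if the nearby unit-volume Ricci-flat metrics $g$ with $\dv_zg=0$ form a manifold tangent to $\K_z$. Metrics with a parallel spinor are integrable and satisfy (i), by \cite{AKWW,DWW} and \cite[Thm.~A]{Has}. Since $dE_c(v)=-3\int_M\langle H_z^2,v\rangle dV_z$ for $v\in\K_z$, the equation
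\begin{equation}\label{ode}
\partial_\sigma z=\tfrac12\,\Pi_z(H_z^2)
\end{equation}
is the negative gradient flow of $E_c/6$ on the moduli space. It describes the gRF far from the critical points as well.

\begin{theorem}\label{main3}
Let $c\neq0$ and let $z_\sigma$, $\sigma\in[0,\sigma_*)$, be a solution of \eqref{ode} consisting of unit-volume integrable Ricci-flat metrics satisfying {\rm(i)}. Fix any closed 3-form $H_0\in c$, and parametrize the gRF starting at $(Rz_0,H_0)$ by $\sigma=\int_0^t\Vol(g_{t'})^{-6/n}dt'$. As $R\to\infty$, its normalization converges modulo $\Diff_0$ to $(z_\sigma,0)$, uniformly on compact subsets of $[0,\sigma_*)$.

Suppose also that $\sigma_*=\infty$ and that $z_\sigma$ converges modulo $\Diff_0$ to a metric $z_\infty$ satisfying {\rm(i)} and {\rm(ii)}. Then, for large $R$, the solution is asymptotic to a Ricci-flat metric $g^R_\infty$ with $E_c(g^R_\infty)=E_c(z_\infty)$, and $g_\infty^R\to z_\infty$ modulo $\Diff_0$.
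\end{theorem}

On a Calabi--Yau threefold, $E_c$ is a multiple of the black hole potential of \cite{FGK}. The complex structures with $c\in H^{3,0}\oplus H^{0,3}$ are the fixed points of the attractor mechanism of Ferrara, Kallosh and Strominger \cite{FKS}. For integral $c$, they are Moore's {\em attractor varieties} \cite{Moore}.

A basic example is Borcea's family \cite{Bor} of projective crepant resolutions $X_\tau$ of $(C_{\tau_1}\times C_{\tau_2}\times C_{\tau_3})/(\mathbb Z/2)^2$. Here $C_{\tau_j}=\mathbb C/(\mathbb Z+\tau_j\mathbb Z)$, and the group changes an even number of signs. These threefolds have holonomy $\mathrm{SU}(3)$, and $H^3(X_\tau,\mathbb Q)=\bigotimes_jH^1(C_{\tau_j},\mathbb Q)$. A rational class $c$ is thus a pair of $2\times2$ matrices $(c_1,c_2)$. Let $D(c)$ be the discriminant of the quadratic form $\det(xc_1+yc_2)$, as in \cite{Bha}.

\begin{cor}\label{cor}
The following hold, with limits taken modulo $\Diff_0$.
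\begin{enumerate}[\rm(a)]
\item Let $(M,J,\hat g)$ be a unit-volume Calabi--Yau threefold with holonomy $\mathrm{SU}(3)$ and holomorphic volume form $\Omega$, and let $c=[\operatorname{Re}\Omega]$. Then $\hat g$ is $c$-stable. If a solution has flux $c$ and its normalization starts near $(\hat g,0)$, then $H_t\to\operatorname{Re}\Omega$ and $t^{-1/3}g_t$ converges to a Ricci-flat K\"ahler metric on $(M,J)$.
\item Let $\varphi$ be a torsion-free $\mathrm G_2$-structure with holonomy $\mathrm G_2$. For $c$ near $[\varphi]$, $H_0\in c$ and $R$ large, the solution starting at $(Rg_\varphi,H_0)$ satisfies $H_t\to\varphi_c$ and $(9t)^{-1/3}g_t\to g_{\varphi_c}$, where $\varphi_c$ is a torsion-free $\mathrm G_2$-structure in the class $c$.
\item Let $z_0$ be the Ricci-flat metric, in a polarization of Borcea's family, on an arbitrary fibre $X_\tau$. Let $c$ be rational with $D(c)<0$. For $H_0\in c$ and $R$ large, the solution starting at $(Rz_0,H_0)$ is asymptotic to a Ricci-flat K\"ahler metric on a fibre $X_{\tau^*}$ that depends only on $c$. The curves $C_{\tau_j^*}$ have complex multiplication by $\mathbb Q(\sqrt{D(c)})$.
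\end{enumerate}
\end{cor}

A formal correspondence between renormalization group flows and attractor flows was proposed in \cite{NS}. The relation between attractors and Bhargava's cubes is known; see \cite{BDM}. For constant forms on flat tori, \eqref{grf} is already an ordinary differential equation, covered by the homogeneous theory \cite{FLS}.

\smallskip
The argument of \cite{HM,RV} bounds the length of a trajectory by a power of $|\lambda|$. No such bound can hold here, because $\lambda$ tends to zero with the flux while the length does not. We use instead $G=-12\Vol^{6/n}\lambda$. In Section \ref{SG} we find a cancellation which makes $G$ monotone after adding a small power of $\Vol^{-1}$. The form of this correction is borrowed from the proof of Thom's gradient conjecture by Kurdyka, Mostowski and Parusi\'nski \cite{KMP}; see \cite{CH} for that conjecture in infinite dimensions. Section \ref{SP} contains a {\L}ojasiewicz inequality for $G$ at infinite volume and the proofs of the theorems. Corollary \ref{cor} is proved in Section \ref{SC}.

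\medskip
\noindent{\bf Notation.}
Pointwise norms are full tensor contractions, so $\tr H^2=|H|^2$. We write $\|\cdot\|$ for the $L^2$-norm and $C$ for positive constants that may change from line to line. $\Diff_0$ is the identity component of the diffeomorphism group. Neighbourhoods, compactness and limits refer to the $C^\infty$-topology. Conditions (i) and (ii) do not change if the $C^{2,\alpha}$-topology is used, as one sees by running the Ricci--DeTurck flow for a fixed time.

\section{The functional $G$}\label{SG}
Fix $c\neq0$. The gRF is invariant under $H\mapsto-H$ and under $(g_t,H_t)\mapsto\kappa(g_{t/\kappa},H_{t/\kappa})$ for $\kappa>0$. So it suffices to consider solutions with flux exactly $c$.

From now on $(g,H)$ denotes a {\em normalized pair}, meaning that $\Vol(g)=1$ and $[H]=\ep c$ with $\ep>0$. Let $f$ be the minimizer defining $\lambda=\lambda(g,H)$. It solves
\begin{equation}\label{feq}
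2\Delta f-|df|^2+R_g-\tfrac1{12}|H|^2=\lambda.
\end{equation}
Put $d\nu=e^{-f}dV_g$ and
\begin{gather*}
A=\Rc_g+\Hess f-\tfrac14H^2,\qquad B=d^*H+\nabla f\lrcorner H,\\
P=\int_M(R_g+|df|^2)\,d\nu,\qquad Q=\int_M|H|^2d\nu,\qquad T=\int_M\tr A\,d\nu,\\
A^\circ=A-\tfrac Tng,\qquad N^2=\int_M\big(2|A^\circ|^2+\tfrac12|B|^2\big)d\nu,\qquad \delta=N+\ep^2 .
\end{gather*}
Then
\begin{equation}\label{PQ}
\lambda=P-\tfrac1{12}Q,\qquad T=P-\tfrac14Q,\qquad G\coloneqq-\frac{12\lambda}{\ep^2}=\frac{Q-12P}{\ep^2}.
\end{equation}
All these numbers are invariant under diffeomorphisms fixing $c$.

The normalization of a solution has $\ep=\Vol(g_t)^{-2/n}$. Pull it back by the flow of $-\nabla f$, and use the time $s$ defined by $ds=\ep\,dt$. A prime denotes $d/ds$. The resulting {\em normalized solution} satisfies
\begin{equation}\label{nflow}
\partial_sg=-2A-\rho g,\qquad \partial_sH=-dB-\rho H,\qquad \ep'=-\rho\ep,
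\end{equation}
where
\begin{equation}\label{rho}
\rho=-\frac2n\int_M\tr A\,dV_g=-\frac2nT+\eta,\qquad \eta=-\frac2n\int_M(1-e^{-f})\tr A^\circ\,dV_g .
\end{equation}
The $L^2(d\nu)$-gradient of $\lambda$ under the variations $(g+h,H+db)$ is $(-A,-\frac12B)$; see \cite{OSW} or \cite[Prop.~2.1]{RV}. Since $\lambda(\kappa g,\kappa H)=\kappa^{-1}\lambda(g,H)$, we get
\begin{equation}\label{dlam}
\lambda'=N^2+\tfrac2nT^2+\rho\lambda .
\end{equation}
Note that $d\ep^{-1}/dt=\rho$. Hence, if $\ep$ and $\rho$ are bounded, the range of $t$ is infinite if and only if that of $s$ is.

\begin{lemma}\label{static}
Let $\hat g$ be a unit-volume Ricci-flat metric. There are $C$ and $\beta\in(0,\frac12]$ such that every normalized pair which is $C^3$-close to $(\hat g,0)$ satisfies $C^{-1}\le E_c(g)\le C$, $Q\geq C^{-1}\ep^2$, and
\begin{gather}
\|H-\ep H_g\|\le C(N+\ep^3),\qquad \|f\|_{W^{2,2}}+\|\Rc_g\|+|T|+|\lambda|\le C\delta,\label{e1}\\
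|Q-\ep^2E_c(g)|\le C\delta^2,\qquad |P|\le C\delta^{1+\beta},\label{e2}\\
|\eta|\le CN\delta,\qquad \big|\rho-\tfrac1{2n}\ep^2E_c(g)\big|\le C\delta^{1+\beta}.\label{e3}
\end{gather}
The same holds for every smaller $\beta>0$.
\end{lemma}
\begin{proof}
In a small neighbourhood, $\ep$, $N$, $P$ and $\|f\|_{C^2}$ are small. The bounds on $E_c$ follow by continuity. The lower bound on $Q$ holds because $H_g$ minimizes the $L^2$-norm in its class.

The form $K=H-\ep H_g$ is exact and $d^*K=B-\nabla f\lrcorner(\ep H_g+K)$. The Poincar\'e inequality for exact forms gives
\[
\|K\|\le C(N+\ep\|df\|),\qquad \big\||H|^2\big\|\le C\ep^2+C\|K\|_{C^0}\|K\|.
\]
Subtracting $\tr A$ from \eqref{feq} and using $\lambda-T=Q/6$, we find
\[
-e^f\Delta e^{-f}=\Delta f-|df|^2=\tfrac16(Q-|H|^2)-\tr A^\circ .
\]
The function $e^{-f}-1$ has mean zero, so $\|f\|_{W^{2,2}}\le C(N+\||H|^2\|)$. After absorbing the term $\ep\|df\|$, these estimates give
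\[
\|f\|_{W^{2,2}}+\big\||H|^2\big\|\le C\delta,\qquad \|K\|\le C(N+\ep^3).
\]
As $K$ is orthogonal to $H_g$,
\[
Q=\ep^2E_c(g)+\|K\|^2+\int_M|H|^2(e^{-f}-1)\,dV_g=\ep^2E_c(g)+O(\delta^2).
\]

Let $f_g$ be the minimizer defining $\lambda(g)$, and set $w=e^{-f/2}$ and $w_g=e^{-f_g/2}$. Then $w_g$ is the ground state of $-4\Delta+R_g$, and $(-4\Delta+R_g-\lambda)w=\frac1{12}|H|^2w$. By the spectral gap, the component of $w$ orthogonal to $w_g$ is $O(\delta)$ in $W^{2,2}$. Hence
\[
\|f-f_g\|_{W^{2,2}}\le C\delta,\qquad P=\langle w,(-4\Delta+R_g)w\rangle_{L^2}=\lambda(g)+O(\delta^2).
\]
By \cite[Thm.~1.3]{HM}, there is $\beta\in(0,\frac12]$ with $|\lambda(g)|\le C\|\Rc_g+\Hess f_g\|^{1+\beta}$ for $g$ near $\hat g$ in $C^{2,\alpha}$. The norm on the right is at most $C(\delta+|T|)\le C(\delta+|P|)$. So $|P|\le C(\delta+|P|)^{1+\beta}$, and since $P$ is small, $|P|\le C\delta^{1+\beta}$. The remaining estimates follow from \eqref{PQ}, \eqref{rho} and the definition of $A$.
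\end{proof}

\begin{rem}\label{nosol}
A steady soliton has $N=T=0$. Near $(\hat g,0)$ this would give $C^{-1}\ep^2\le Q=4P\le C\ep^{2+2\beta}$, which is impossible for small $\ep>0$.
\end{rem}

We now set
\[
\hG=G+\ep^\beta .
\]

\begin{prop}\label{mono}
Suppose that a normalized solution satisfies the estimates of Lemma \ref{static}, with $\delta$ small enough in terms of $C$ and $\beta$. Then
\begin{equation}\label{dG}
\hG'\le-C^{-1}\Big(\frac{N^2}{\ep^2}+\ep^{2+\beta}\Big),
\end{equation}
and $\lambda'\geq\frac12N^2$ whenever $\lambda\le0$. If the hypotheses hold on $[s_0,\infty)$ and $\lambda\le0$ there, then $G$ has a finite limit, $\ep\to0$, and
\begin{equation}\label{ints}
\int_{s_0}^\infty\Big(\frac{N^2}{\ep^2}+\ep^{2+\beta}\Big)ds<\infty,\qquad \int_{s_0}^\infty\ep^2ds=\infty,\qquad\liminf_{s\to\infty}\frac N{\ep^2}=0 .
\end{equation}
\end{prop}
\begin{proof}
By \eqref{nflow}, \eqref{rho} and \eqref{dlam},
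\[
-\tfrac1{12}\ep^2G'=\lambda'+2\rho\lambda=N^2+\tfrac2nT(T-3\lambda)+3\eta\lambda .
\]
The flux cancels in the second term, since $T-3\lambda=-2P$ by \eqref{PQ}. Therefore $\ep^2G'\le-12N^2+C\delta^{2+\beta}$. By \eqref{e3},
\[
\ep^2(\ep^\beta)'=-\beta\rho\,\ep^{2+\beta}\le-C^{-1}\ep^{4+\beta}+C\delta^{2+\beta}.
\]
We have $\delta^{2+\beta}\le C(N^{2+\beta}+\ep^{4+2\beta})$. The error terms can thus be absorbed, and \eqref{dG} follows. In the same way,
\[
\lambda'=N^2+\tfrac1{3n}Q\big(\tfrac16Q-\lambda\big)+\eta\lambda,\qquad |\eta\lambda|\le\tfrac12N^2+C\ep^4\lambda^2 .
\]
Since $Q\geq C^{-1}\ep^2$, this gives $\lambda'\ge\frac12N^2$ when $\lambda\le0$.

If $\lambda\le0$ on $[s_0,\infty)$, then $\hG$ is positive and decreasing. It converges, and the first integral in \eqref{ints} is finite. As $\ep'$ is bounded, $\ep\to0$, so $G$ converges and $\int\rho\,ds=\infty$. Now $|\rho|\le C\delta\le C(\ep^2+N^2/\ep^2)$, whence $\int\ep^2ds=\infty$. The last assertion follows because $(N/\ep^2)^2\ep^2$ is integrable.
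\end{proof}

\section{Proofs of Theorems \ref{main1}, \ref{main2} and \ref{main3}}\label{SP}
We need three lemmas: a {\L}ojasiewicz inequality for $\hG$, a choice of gauge, and a comparison with \eqref{ode}. Fix a unit-volume Ricci-flat metric $\hat g$ and put $a=E_c(\hat g)$. Let $\U_r$ be the set of smooth pairs $(g,H)$ with $H$ closed and
\[
\Vol(g)=1,\qquad\dv_{\hat g}g=0,\qquad\|g-\hat g\|_{C^3}+\|H\|_{C^3}\le r .
\]
We call a normalized pair {\em slow} if $N^{1+\beta/2}\le\ep^2$, and {\em fast} otherwise. A slow pair has $\delta\le2\ep^{4/(2+\beta)}$, so \eqref{PQ} and \eqref{e2} give
\begin{equation}\label{slow}
|\hG-E_c(g)|\le C\ep^{\beta/2}\qquad\text{for slow pairs.}
\end{equation}

\begin{lemma}\label{LS}
After decreasing $\beta$, there are $r>0$ and $\theta\in(0,\frac12]$ such that every normalized pair in $\U_r$ with $|\hG-a|\le1$ satisfies
\begin{equation}\label{KL}
|\hG-a|^{1-\theta}\le C\Big(\frac N{\ep^2}+\ep^{\beta/2}\Big).
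\end{equation}
If $\hat g$ satisfies {\rm(i)} and {\rm(ii)}, then moreover $\hG>a$ for every slow pair in $\U_r$.
\end{lemma}
\begin{proof}
{\em Step 1: reduction to finite dimensions.} We use Simon's method \cite{Sim}, with $\ep$ as a parameter. Consider the space of pairs $u=(h,b)$ of class $C^{2,\alpha}$, where $\dv_{\hat g}h=0$, $\int_M\tr_{\hat g}h\,dV_{\hat g}=0$, and $b$ is a $\hat g$-coexact 2-form. Let $g(h)$ be the unit-volume multiple of $\hat g+h$, and set
\[
F(u,\ep)=\lambda\big(g(h),\ep H_{\hat g}+db\big).
\]
Every normalized pair in $\U_r$ has this form, with $(u,\ep)$ small. Let $\nabla F$ be the $L^2(\hat g)$-gradient in $u$. A volume-preserving variation $v$ of $g$ satisfies
\[
\int_M\langle A,v\rangle d\nu=\int_M\langle A^\circ,v\rangle d\nu+\frac Tn\int_M(e^{-f}-1)\tr v\,dV_g .
\]
Hence \eqref{e1} gives
\begin{equation}\label{gradF}
\|\nabla F\|\le C(N+\delta^2)\le C(N+\ep^4)\qquad\text{on }\U_r .
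\end{equation}

Since $\lambda$ is a simple eigenvalue, $F$ and $\nabla F\colon C^{2,\alpha}\times\R\to C^{0,\alpha}$ are analytic near the origin. The $u$-derivative of $\nabla F$ at the origin is $-\frac12(\Delta^L,d^*d)$, where $\Delta^L$ is the Lichnerowicz Laplacian \cite[Sect.~2]{RV}. It is self-adjoint and Fredholm on our space, with kernel $\K_{\hat g}\oplus0$. By elliptic estimates for the linearization of \eqref{feq}, the $u$-derivative also depends continuously on $(u,\ep)$ as an operator $W^{2,2}\to L^2$.

The implicit function theorem gives an analytic map $u(\xi,\ep)$, for small $\xi\in\K_{\hat g}$, with $\Pi_{\hat g}u(\xi,\ep)=\xi$ and $\nabla F(u(\xi,\ep),\ep)\in\K_{\hat g}$. Put $p(\xi,\ep)=F(u(\xi,\ep),\ep)$. For any small $u$ and $\xi=\Pi_{\hat g}u$, invertibility on $\K_{\hat g}^\perp$ gives $\|u-u(\xi,\ep)\|_{W^{2,2}}\le C\|\nabla F(u,\ep)\|$. So the gradient is $O(\|\nabla F(u,\ep)\|)$ on the segment joining these two points, and
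\begin{equation}\label{red}
|\nabla_\xi p|\le C\|\nabla F(u,\ep)\|,\qquad |F(u,\ep)-p(\xi,\ep)|\le C\|\nabla F(u,\ep)\|^2 .
\end{equation}

We have $F(h,-b,-\ep)=F(h,b,\ep)$. Thus the first component of $u(\xi,\ep)$ is even in $\ep$ and the second is odd. We may therefore write
\[
p=p_0(\xi)-\tfrac1{12}\ep^2p_1(\xi,\ep),\qquad \Gamma\coloneqq-\frac{12p}{\ep^2}=p_1-\frac{12p_0}{\ep^2},
\]
with $p_0,p_1$ analytic. Here $p_0(\xi)=\lambda(g_\xi)$, where $g_\xi$ is the metric given by $u(\xi,0)$.

Suppose that $g_\xi$ is Ricci-flat. The metric given by $u(\xi,\ep)$ is $g_\xi+O(\ep^2)$. Since $B=0$ at $u(\xi,\ep)$, the 3-form is $\ep H_{g_\xi}+O(\ep^3)$. First-order perturbation of the eigenvalue then yields
\begin{equation}\label{p1}
p_1(\xi,0)=E_c(g_\xi)\qquad\text{if }\Rc_{g_\xi}=0 .
\end{equation}
In particular $p_1(0,0)=a$. Finally, \eqref{gradF}, \eqref{red} and $\beta\le\frac12$ give
\begin{equation}\label{GGam}
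|G-\Gamma|\le C\ep,\qquad|\nabla_\xi\Gamma|\le C\Big(\frac N{\ep^2}+\ep^2\Big)\qquad\text{for slow pairs.}
\end{equation}

\smallskip
{\em Step 2: proof of \eqref{KL}.} The inequality is trivial if $N\ge\ep^2$. Otherwise the pair is slow, and $(\xi,\ep)$ belongs to
\[
\mathcal X=\{|\xi|\le r_1,\ 0<\ep\le r_1,\ |\nabla_\xi\Gamma|\le C_1\}
\]
for a fixed $C_1$ and a small fixed $r_1$. On $\mathcal X$ we have $|\nabla p_0|\le C\ep^2$. The {\L}ojasiewicz gradient inequality for $p_0$ gives $|p_0|\le C\ep^{2+\gamma}$ for some rational $\gamma\in(0,1]$. Consequently
\begin{equation}\label{onX}
|\Gamma-p_1(\xi,0)|+|\ep\,\partial_\ep\Gamma|\le C\ep^\gamma\qquad\text{on }\mathcal X .
\end{equation}
In particular, $|\Gamma-a|$ is as small as we wish at the points of $\mathcal X$ near the origin.

Let $W=|\nabla_\xi\Gamma|+\ep^{\gamma/2}$, and let $\omega(y)$ be the infimum of $W$ on $\mathcal X\cap\{|\Gamma-a|=y\}$. These sets and functions are globally subanalytic. We use two standard facts about this category \cite{vdDM}: a family of non-empty sets has a selection in the category, and a function of one variable has a convergent Puiseux expansion at $0^+$.

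The level sets above are either empty for all small $y>0$, in which case \eqref{fd} below is trivial, or non-empty for all small $y>0$. In the second case suppose that $\omega(y)=O(y)$. We can then select a globally subanalytic curve $(\xi(y),\ep(y))\in\mathcal X$ with $|\Gamma-a|=y$ and $W\le Cy$. The curve is bounded, so its Puiseux expansion gives $|d\xi/dy|\le Cy^{\kappa-1}$ for some $\kappa>0$, and $|d\ep/dy|\le C\ep/y$. Also $\ep^\gamma\le W^2\le Cy^2$. By \eqref{onX},
\[
1=\Big|\frac{d\Gamma}{dy}\Big|\le Cy^\kappa+C\frac{\ep^\gamma}y\le Cy^\kappa+Cy,
\]
which is false for small $y$. Hence the leading exponent of $\omega$ is less than $1$. So there is $\theta\in(0,\frac12]$ with
\begin{equation}\label{fd}
|\Gamma-a|^{1-\theta}\le C\big(|\nabla_\xi\Gamma|+\ep^{\gamma/2}\big)
\end{equation}
on $\mathcal X$ near the origin. For $\beta\le\gamma$ and $r$ small, \eqref{GGam} and \eqref{fd} imply \eqref{KL}.

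\smallskip
{\em Step 3: the lower bound.} Assume (i) and (ii). Then $p_0\le0$. At a zero of $p_0$ the metric $g_\xi$ is a local maximizer of Perelman's functional, so it is Ricci-flat, and $p_1(\xi,0)\geq a$ by \eqref{p1}. Let $d$ be the distance from $\xi$ to the zero set of $p_0$. The {\L}ojasiewicz distance inequality gives $-p_0\ge C^{-1}d^m$ for some $m\geq1$. Thus
\[
\Gamma\geq a-Cd-C\ep+C^{-1}d^m\ep^{-2}\geq a-C\ep^{1/m},
\]
as one sees by treating $d\le\ep^{1/m}$ and $d\geq\ep^{1/m}$ separately. Take $\beta<1/m$. By \eqref{GGam}, a slow pair has $\hG\geq a+\ep^\beta-C\ep^{1/m}$, which exceeds $a$ when $r$ is small.
\end{proof}

We record the resulting length estimates for a normalized solution lying in $\U_r$, modulo $\Diff_0$, for $s\in[s_1,s_2]$. Suppose that $|\hG-a|\le1$ at both endpoints, and hence throughout. Since $2N\ep^{\beta/2}\le N^2/\ep^2+\ep^{2+\beta}$, inequalities \eqref{dG} and \eqref{KL} give $-\hG'\geq C^{-1}N|\hG-a|^{1-\theta}$. As $\hG$ is strictly decreasing,
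\begin{equation}\label{L1}
\int_{s_1}^{s_2}N\,ds\le C\big(|\hG(s_1)-a|^\theta+|\hG(s_2)-a|^\theta\big).
\end{equation}
Suppose instead that $\lambda<0$ and that the solution is fast on $(s_1,s_2)$. Then $\delta\le2N$, and \eqref{e2} gives $|\lambda|\le CN^{1+\beta/2}$. So $\lambda'\geq C^{-1}N|\lambda|^{2/(2+\beta)}$, and
\begin{equation}\label{L2}
\int_{s_1}^{s_2}N\,ds\le C|\lambda(s_1)|^{\beta/(2+\beta)}.
\end{equation}

These estimates control only the $L^2$-length. The interpolation used in \cite{HM,RV} would require a power of $N$ below $1$ to be integrable, which we do not know. We keep the solution in the slice instead.

\begin{lemma}\label{gauge}
Let $r$ be small.
\begin{enumerate}[\rm(a)]
\item A sequence of normalized pairs converging to a point of $\U_{r/2}$ can eventually be moved into $\U_r$ by diffeomorphisms converging to the identity.
\item Let a normalized solution lie in $\U_{r'}$, $r'<r$, at time $s_0$. After pulling back by a smooth family in $\Diff_0$, it exists and stays in $\U_r$, either forever or until $\|g-\hat g\|_{C^3}+\|H\|_{C^3}=r$. During this time
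\begin{equation}\label{speed}
\partial_sg=-2A-\rho g+\mathcal L_Xg,\qquad \|X\|_{W^{1,2}}+\|\partial_sg\|\le CN .
\end{equation}
Moreover, $|(N^2)'|$ and all $C^k$-norms of $(g,H)$ are bounded, uniformly in $s$ and for initial data in a $C^\infty$-bounded set.
\end{enumerate}
\end{lemma}
\begin{proof}
For $g$ near $\hat g$, the operator $X\mapsto\dv_{\hat g}\mathcal L_Xg$ is elliptic, and it is invertible on the orthogonal complement of the Killing fields of $\hat g$. As in the slice theorem \cite{Ebin}, we apply the implicit function theorem to $\dv_{\hat g}(\psi^*g)=0$. This proves (a), and it produces the family in (b) locally in time. Composing with a path of isometries of $\hat g$, we make the vector field $X$ orthogonal to the Killing fields.

The tensor $v=-2A-\rho g=-2A^\circ-\eta g$ has $\|v\|\le CN$. Pair the equation $\dv_{\hat g}(v+\mathcal L_Xg)=0$ with $X$. Korn's inequality gives $\|X\|_{W^{1,2}}\le C\|v\|$, and \eqref{speed} follows.

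In $\U_r$ the curvature, $H$, $\nabla H$ and $\rho$ are bounded. On $s$-intervals of length one, the normalized solution therefore differs from a gRF by diffeomorphisms and bounded scalings. The derivative estimates and the extension criterion for the gRF (\cite{St08}, \cite[Ch.~5]{GFS}) bound all covariant derivatives of the curvature and of $H$, and show that the solution continues.

The operator $g\mapsto2\Rc_g-\mathcal L_{\dv_{\hat g}g}\hat g$ is elliptic near $\hat g$, because its symbol there is $h\mapsto|\zeta|^2h+(\tr h)\,\zeta\otimes\zeta$. On $\U_r$ it equals $2\Rc_g$. Elliptic regularity now bounds all $C^k$-norms of $g$, and hence those of $H$, $f$, $X$, $\partial_sg$ and $\partial_sH$. Thus $(N^2)'$ is bounded and the family of diffeomorphisms can be continued.
\end{proof}

By interpolation, $L^2$-convergence implies smooth convergence for the solutions in Lemma \ref{gauge}. We use this without further comment.

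Suppose now that $\hat g$ is integrable, and let $Z$ be the manifold of nearby unit-volume Ricci-flat metrics $z$ with $\dv_{\hat g}z=0$. For $z$ near $\hat g$, removing the gauge part of a tangent vector maps $T_zZ$ injectively into $\K_z$. Also $\dim\K_z\le\dim\K_{\hat g}$ by semicontinuity. So $\Pi_z$ depends smoothly on $z$, and $\Pi_z\colon T_zZ\to\K_z$ is an isomorphism. Define a vector field $Y$ on $Z$ by $\Pi_zY=\frac12\Pi_z(H_z^2)$. Its integral curves are the solutions of \eqref{ode}, up to diffeomorphisms. By the implicit function theorem, each $g$ near $\hat g$ determines a unique nearby $z\in Z$ with $\Pi_z(g-z)=0$.

\begin{lemma}\label{drift}
If $\hat g$ is integrable and $r$ is small, the solutions in Lemma \ref{gauge} satisfy
\[
\|g-z\|_{W^{2,2}}\le C\delta,\qquad\|\partial_sz\|\le CN,\qquad \|\partial_sz-\ep^2Y(z)\|\le C(\ep N+N^2+\ep^4).
\]
\end{lemma}
\begin{proof}
On divergence-free tensors, the linearized Ricci operator at $\hat g$ is elliptic with kernel $\K_{\hat g}\oplus\R\hat g$. The component of $g-z$ in this kernel is a small multiple of $\|g-z\|$, because $\Pi_z(g-z)=0$ and the two volumes agree. Hence $\|g-z\|_{W^{2,2}}\le C\|\Rc_g-\Rc_z\|\le C\delta$. Differentiating $\Pi_z(g-z)=0$ and using \eqref{speed}, we get
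\[
\|\partial_sz\|\le CN,\qquad\Pi_z\partial_sz=\Pi_z\partial_sg+O(N\delta).
\]

Let $v\in\K_z$ have unit norm, and pair \eqref{speed} with $v$ in $L^2(z)$. The tensor $v$ is orthogonal to the image of the linearized Ricci operator at $z$, to $\Hess_zf$, to $\mathcal L_Xz$, to $z$ and to $g-z$. So the terms $\Rc_g$, $\Hess_gf$, $\rho g$ and $\mathcal L_Xg$ contribute $O(\delta^2)$.

Finally, $\|H_g-H_z\|\le C\|g-z\|$, so \eqref{e1} gives $\|H-\ep H_z\|\le C(N+\ep^3)$. Thus $H^2=\ep^2H_z^2+O(\ep N+\delta^2)$ in $L^1$. We conclude that $\Pi_z\partial_sg=\frac12\ep^2\Pi_z(H_z^2)+O(\ep N+\delta^2)$.
\end{proof}

We prove Theorem \ref{main2} first, since the other two theorems use it.

\begin{proof}[Proof of Theorem \ref{main2}]
Modulo diffeomorphisms fixing $c$, the limit points of the normalized solution form a compact set of pairs $(z,0)$ with $z$ Ricci-flat. Hence $N$, $\ep$ and $\lambda$ tend to zero, and $s\to\infty$. By a finite covering, the estimates of Lemma \ref{static} hold for large $s$ with fixed constants. The quantity $\ep\lambda$ is non-decreasing by \eqref{dlam} and tends to zero, so $\lambda\le0$. Thus all conclusions of Proposition \ref{mono} hold.

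By \eqref{ints}, there are times $s_j\to\infty$ with $N\le\ep^2$. After passing to a subsequence and applying diffeomorphisms fixing $c$, the pairs at these times converge to some $(\hat g,0)$ with $\hat g$ Ricci-flat. By \eqref{slow}, the limit of $G$ is $a=E_c(\hat g)$.

We now apply Lemmas \ref{LS} and \ref{gauge} at $\hat g$, starting from time $s_j$. Since $\ep\to0$, we have $\hG\to a$ for the exponent $\beta$ attached to $\hat g$. By \eqref{L1} and \eqref{speed}, the $L^2$-distance travelled by $g$ inside $\U_r$ tends to zero as $j\to\infty$. Also $\|H\|\to0$. So for large $j$ the solution stays in $\U_r$ for all $s\ge s_j$, and $\int^\infty N\,ds<\infty$. Therefore $g$ converges to a Ricci-flat metric $g_\infty$, and $E_c(g_\infty)=a=\lim G$. Undoing the single diffeomorphism applied at time $s_j$, we obtain convergence modulo $\Diff_0$.

By \eqref{e3}, we have $(\log\ep^{-2})'=2\rho=(a/n+o(1))\ep^2+\chi$ with $|\chi|\le CN$. So the function $\ep^{-2}\exp\int_s^\infty\chi$ has derivative tending to $a/n$. It follows that
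\[
\ep^{-2}\sim\frac{as}n,\qquad t=\int\frac{ds}\ep\sim\frac23\Big(\frac an\Big)^{1/2}s^{3/2},\qquad \ep^{-3}\sim\frac{3a}{2n}\,t .
\]
This is the first limit in \eqref{asym}.

The unnormalized form is $H_t=H/\ep$. By \eqref{e1} and \eqref{ints}, the function $\|H/\ep-H_g\|\le C(N/\ep+\ep^2)$ is square integrable in $s$. Hence each interval $[s-2,s-1]$ contains a time $s'$ at which it is $o(1)$ as $s\to\infty$. On $[s',s]$, pull back the original solution by the fixed diffeomorphism used at time $s$. The normalized metrics on this interval converge to $g_\infty$ as $s\to\infty$, because their time derivatives tend to zero. The form $H_t$ solves their Hodge heat equation in the time $s$. So $H_t-H_{g_\infty}$ solves a uniformly parabolic linear equation whose source tends to zero smoothly and whose initial value tends to zero in $L^2$. Parabolic regularity gives the second limit in \eqref{asym}.

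If $g_\infty$ is integrable, Lemma \ref{drift} at $g_\infty$ and \eqref{ints} give $\int^\infty\ep^2\|Y(z)\|\,ds<\infty$. As $\int^\infty\ep^2ds=\infty$, we get $Y(g_\infty)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Assume (i) and (ii). Consider a sequence of normalized solutions whose initial data converge to $(\hat g,0)$, put in the gauge of Lemma \ref{gauge}. Let $[0,S]$ be any interval on which a solution of the sequence lies in $\U_r$. We write $o(1)$ for quantities tending to zero along the sequence, uniformly in $S$.

Using $f_g$ as a test function and applying (i), we find
\[
\lambda(g,H)\le\lambda(g)-\tfrac1{12}\int_M|H|^2e^{-f_g}dV_g\le-C^{-1}\|H\|^2<0 .
\]
So $\lambda'\geq\frac12N^2$, and on $[0,S]$ we have
\begin{equation}\label{small}
\ep^2+\|H\|^2+|\lambda|+\int_0^SN^2ds\le C|\lambda(0)|=o(1).
\end{equation}

We claim that $\int_0^SN\,ds=o(1)$. If the solution is always fast, this follows from \eqref{L2}. Otherwise let $s_1$ and $s_2$ be the first and last slow times in $[0,S]$. By \eqref{L2}, the intervals $[0,s_1]$ and $[s_2,S]$ contribute $o(1)$. By \eqref{speed}, the metric at time $s_1$ is then $\hat g+o(1)$, so $\hG(s_1)=a+o(1)$ by \eqref{slow}. Lemma \ref{LS} and monotonicity give
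\[
a<\hG(s_2)\le\hG(s_1)=a+o(1).
\]
Now \eqref{L1} shows that $[s_1,s_2]$ also contributes $o(1)$, and the claim follows.

Thus $(g,H)=(\hat g,0)+o(1)$ on $[0,S]$, in every $C^k$-norm. Far enough along the sequence, the solutions never leave $\U_r$, and they converge to $(\hat g,0)$ uniformly in time. This proves that $\hat g$ is $c$-stable.

Each of these solutions has $\ep\to0$ by Proposition \ref{mono}. It also has $N\to0$, because $N^2$ is integrable and has bounded derivative. By \eqref{e1}, Theorem \ref{main2} applies. Its proof shows that $E_c(g_\infty)=\lim G$. This limit is $a$, by \eqref{KL} at times where $N/\ep^2\to0$.

\smallskip
Conversely, let $\hat g$ be $c$-stable. By Lemma \ref{gauge}(a), every solution starting close enough to $(\hat g,0)$ lies in $\U_r$ modulo $\Diff_0$ for all $s\geq0$. We may assume that $|E_c-a|\le\frac12$ on $\U_r$.

If (i) fails, take a unit-volume metric $g_0$ close to $\hat g$ with $\lambda(g_0)>0$. Start at $(g_0,\ep_0H_{g_0})$, with $\ep_0$ so small that $\lambda>0$. The quantity $\ep\lambda$ is non-decreasing and $\lambda$ is bounded, so $\ep$ has a positive lower bound. Then $\hG$ is bounded, while \eqref{dG} forces $\hG\to-\infty$. Hence (i) holds.

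If (ii) fails, take a unit-volume Ricci-flat metric $g_0$ close to $\hat g$ with $E_c(g_0)<a$, and start at $(g_0,\ep_0H_{g_0})$. As $\ep_0\to0$, the initial value of $\hG$ tends to $E_c(g_0)$. So we may assume $\hG(0)<a$. By (i) we have $\lambda\le0$. Proposition \ref{mono} then gives times $s_j\to\infty$ with $N/\ep^2\to0$ and $\ep\to0$. By \eqref{slow} and \eqref{KL}, $\hG(s_j)\to a$. This is impossible, because $\hG$ decreases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
The normalized initial data $(z_0,H_0/R)$ converge to $(z_0,0)$, and $d\sigma=\ep^2ds$. A compact piece of the curve $z_\sigma$ can be divided into finitely many arcs, each lying modulo $\Diff_0$ in a set $\U_{r/2}$ centred on the curve. By induction and Lemma \ref{gauge}(a), it suffices to treat one arc. We may thus assume that $z_\sigma$, $0\le\sigma\le\sigma_1$, is an integral curve of $Y$ in $\U_{r/2}$, and that the initial data converge to $(z_0,0)$.

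As long as the solution stays in $\U_r$ and $\sigma\le\sigma_1$, estimate \eqref{small} holds, since it used only (i). The function $N^2$ is uniformly Lipschitz, and both its initial value and its integral are $o(1)$. Hence $N=o(1)$ uniformly, and $\|g-z\|=o(1)$ by Lemma \ref{drift}. Moreover
\[
\int(\ep N+N^2+\ep^4)\,ds\le\Big(\sigma_1\int N^2ds\Big)^{1/2}+\int N^2ds+\sigma_1\sup\ep^2=o(1).
\]
Lemma \ref{drift} and Gronwall's inequality give $z(s)=z_{\sigma(s)}+o(1)$. So the solution cannot leave $\U_r$ while $\sigma\le\sigma_1$. It does reach $\sigma=\sigma_1$, by \eqref{ints}. This proves the first assertion.

For the second, let $\mathcal V$ be an open neighbourhood of $(z_\infty,0)$ given by Theorem \ref{main1}. Choose $\sigma_1$ with $(z_{\sigma_1},0)\in\mathcal V$ modulo $\Diff_0$. For large $R$ the normalized solution enters $\mathcal V$ modulo $\Diff_0$, and Theorem \ref{main1} applies from then on. Since $z_\infty$ is $c$-stable, shrinking $\mathcal V$ shows that $g^R_\infty\to z_\infty$.
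\end{proof}

\section{Proof of Corollary \ref{cor}}\label{SC}
All the Ricci-flat metrics in this section have a parallel spinor, so they are integrable and satisfy (i). By \cite{Nor}, a Ricci-flat metric close to one with holonomy $\mathrm{SU}(3)$ or $\mathrm G_2$ comes, modulo $\Diff_0$, from a nearby torsion-free structure of the same type. It remains to study $E_c$. Here $\|\cdot\|$ is the usual Hodge norm, so that $E_c=6\Vol^{6/n-1}\|c\|^2$.

\begin{proof}[Proof of {\rm(a)}]
Since $b_1=0$, all classes in $H^3$ are primitive, and $\|c\|$ depends only on the complex structure. We recall the argument of \cite{FGK,Moore} showing that it is locally minimal at $J$.

Write $c=\Omega_0+\overline\Omega_0$ with $\Omega_0=[\Omega]/2$. By unobstructedness \cite{Tian} and local Torelli, the nearby complex structures are parametrized by small $\zeta\in H^{2,1}$. Their holomorphic volume forms have classes $\Omega_\zeta=\Omega_0+\zeta+O(|\zeta|^2)$, with remainder in $H^{1,2}\oplus H^{0,3}$. Griffiths transversality gives $\int\Omega_\zeta\wedge\partial_\zeta\Omega_\zeta=0$, and hence $\int\Omega_0\wedge\Omega_\zeta=O(|\zeta|^3)$. By the Hodge--Riemann relations,
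\[
\Big|\int\Omega_\zeta\wedge\overline\Omega_\zeta\Big|=\|\Omega_0\|^2-\|\zeta\|^2+O(|\zeta|^3).
\]
Keeping only the $(3,0)$ and $(0,3)$ parts of $c$ at $\zeta$, we obtain
\[
\|c\|_\zeta^2\geq\frac{2\,|\int c\wedge\Omega_\zeta|^2}{|\int\Omega_\zeta\wedge\overline\Omega_\zeta|}=\|c\|_0^2+2\|\zeta\|^2+O(|\zeta|^3).
\]
So (ii) holds, and $E_c(g_\infty)=E_c(\hat g)$ forces $\zeta=0$. The harmonic representative of $c$ is then $\operatorname{Re}\Omega$, and Theorem \ref{main1} gives the claim.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
By \cite{Joy}, the torsion-free structures $\varphi_x$ near $\varphi$ are parametrized by their classes $x\in H^3(M,\R)$. Their volume $V(x)$ is homogeneous of degree $7/3$. By \cite{Hit}, $dV_x(y)=\frac13\int y\wedge*\varphi_x$, and the Hessian of $V$ is negative definite on $\ker dV_x$, since $b_1=0$. Thus $U=V^{3/7}$ is homogeneous of degree one and concave, with definite Hessian transverse to the rays. As $\|\varphi_x\|^2=7V$, the Cauchy--Schwarz inequality gives
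\[
\big(E_c(g_{\varphi_x})/42\big)^{1/2}\geq\tfrac17V^{-4/7}\int c\wedge*\varphi_x=dU_x(c)\geq U(c)+C^{-1}\operatorname{dist}(x,\R c)^2,
\]
with equalities at $x=c$. So $E_c$ has a nondegenerate minimum at the unit-volume multiple of $g_{\varphi_c}$, with value $42\,V(c)^{6/7}$.

For $c$ near $[\varphi]$, the function $E_c$ is strictly convex on a fixed ball about the normalization of $g_\varphi$ in the moduli space. Hence the solution of \eqref{ode} starting at the centre converges to this minimum. We conclude by Theorem \ref{main3} and \eqref{asym}, since $\varphi_c$ is harmonic and $3\cdot42/14=9$.
\end{proof}

\begin{proof}[Proof of {\rm(c)}]
The space $\K_z$ splits orthogonally into deformations of the K\"ahler class and deformations of the complex structure with fixed K\"ahler class \cite[Ch.~12]{Bes}. The function $E_c$ is constant in the first directions. On the second, the $L^2$-metric is a constant multiple of the Weil--Petersson metric, whose potential is $-\log\|\Omega\|^2$ \cite{Tian}. For Borcea's family $h^{2,1}=3$, and this potential is $-\sum_j\log\operatorname{Im}\tau_j$. So \eqref{ode} preserves the polarization. Up to a constant factor, it is the negative gradient flow of $E_c$ on a product of three hyperbolic planes.

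Since $D(c)<0$, we can write $c=\alpha_1\otimes\alpha_2\otimes\alpha_3+\bar\alpha_1\otimes\bar\alpha_2\otimes\bar\alpha_3$, with $\alpha_j$ and $\bar\alpha_j$ linearly independent. The lines $\mathbb C\alpha_j$ are obtained from the singular members of the pencil $xc_1+yc_2$, so they are defined over $\mathbb Q(\sqrt{D(c)})$. Let $\tau_j^*$ be the unique point at which $\alpha_j$ or $\bar\alpha_j$ has type $(1,0)$. Then $\tau_j^*\in\mathbb Q(\sqrt{D(c)})$.

Let $d_j$ be the hyperbolic distance from $\tau_j$ to $\tau_j^*$, and extend the Hodge inner product of $C_{\tau_j}$ complex bilinearly. Up to a common constant, $(\alpha_j,\bar\alpha_j)=\cosh d_j$ and $|(\alpha_j,\alpha_j)|=\sinh d_j$. Therefore
\[
\frac{E_c(\tau)}{E_c(\tau^*)}\geq\prod_j\cosh d_j-\prod_j\sinh d_j\geq\max_j\cosh d_j .
\]
So $E_c$ is proper and $\tau^*$ is its only minimum. Along each geodesic $E_c$ is a sum of exponentials with non-negative coefficients, so it is convex. Hence every negative gradient line converges to $\tau^*$. Theorem \ref{main3} applies, and the equality $E_c(g_\infty^R)=E_c(\tau^*)$ identifies the complex structure of the limit.
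\end{proof}

\begin{rem}
A solution of \eqref{ode} may leave every compact subset of the moduli space. Theorem \ref{main3} then describes the gRF on each compact part of the curve, but it does not decide whether a singularity forms later.
\end{rem}

\begin{thebibliography}{99}
\bibitem{AKWW} B.~Ammann, K.~Kr\"oncke, H.~Weiss, F.~Witt, Holonomy rigidity for Ricci-flat metrics, {\em Math. Z.} 291 (2019).
\bibitem{Bes} A.~L.~Besse, {\em Einstein manifolds}, Springer, 1987.
\bibitem{Bha} M.~Bhargava, Higher composition laws I, {\em Ann. of Math.} 159 (2004).
\bibitem{Bor} C.~Borcea, Calabi--Yau threefolds and complex multiplication, in {\em Essays on mirror manifolds}, International Press, 1992.
\bibitem{BDM} L.~Borsten, M.~J.~Duff, A.~Marrani, Black holes and higher composition laws, arXiv:2006.03574.
\bibitem{CH} B.~Choi, P.-K.~Hung, Thom's gradient conjecture for nonlinear evolution equations, arXiv:2405.17510.
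\bibitem{DWW} X.~Dai, X.~Wang, G.~Wei, On the stability of Riemannian manifold with parallel spinors, {\em Invent. Math.} 161 (2005).
\bibitem{vdDM} L.~van den Dries, C.~Miller, Geometric categories and o-minimal structures, {\em Duke Math. J.} 84 (1996).
\bibitem{Ebin} D.~G.~Ebin, The manifold of Riemannian metrics, {\em Proc. Sympos. Pure Math.} 15 (1970).
\bibitem{FGK} S.~Ferrara, G.~W.~Gibbons, R.~Kallosh, Black holes and critical points in moduli space, {\em Nuclear Phys. B} 500 (1997).
\bibitem{FKS} S.~Ferrara, R.~Kallosh, A.~Strominger, $N=2$ extremal black holes, {\em Phys. Rev. D} 52 (1995).
\bibitem{FLS} E.~Fusi, R.~A.~Lafuente, J.~Stanfield, The homogeneous generalized Ricci flow, to appear in {\em Selecta Math.}
\bibitem{GFS} M.~Garcia-Fernandez, J.~Streets, {\em Generalized Ricci flow}, University Lecture Series 76, AMS, 2021.
\bibitem{Has} R.~Haslhofer, Perelman's lambda-functional and the stability of Ricci-flat metrics, {\em Calc. Var. Partial Differential Equations} 45 (2012).
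\bibitem{HM} R.~Haslhofer, R.~M\"uller, Dynamical stability and instability of Ricci-flat metrics, {\em Math. Ann.} 360 (2014). Numbering as in arXiv:1301.3219.
\bibitem{Hit} N.~Hitchin, The geometry of three-forms in six and seven dimensions, arXiv:math/0010054.
\bibitem{Joy} D.~D.~Joyce, {\em Compact manifolds with special holonomy}, Oxford University Press, 2000.
\bibitem{KMP} K.~Kurdyka, T.~Mostowski, A.~Parusi\'nski, Proof of the gradient conjecture of R.~Thom, {\em Ann. of Math.} 152 (2000).
\bibitem{Lee1} K.-H.~Lee, The stability of generalized Ricci solitons, {\em J. Geom. Anal.} 33 (2023).
\bibitem{Lee2} K.-H.~Lee, Dynamical stability of pluriclosed and generalized Ricci solitons, arXiv:2504.12525.
\bibitem{Moore} G.~Moore, Arithmetic and attractors, arXiv:hep-th/9807087.
\bibitem{NS} S.~Nampuri, M.~Soroush, New perspectives on attractor flows and trees from CFT, arXiv:1009.5768.
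\bibitem{Nor} J.~Nordstr\"om, Ricci-flat deformations of metrics with exceptional holonomy, {\em Bull. Lond. Math. Soc.} 45 (2013).
\bibitem{OSW} T.~Oliynyk, V.~Suneeta, E.~Woolgar, A gradient flow for worldsheet nonlinear sigma models, {\em Nuclear Phys. B} 739 (2006).
\bibitem{RV} A.~Raffero, L.~Vezzoni, On the dynamical behaviour of the generalized Ricci flow, {\em J. Geom. Anal.} 31 (2021), arXiv:2012.06792.
\bibitem{Sim} L.~Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, {\em Ann. of Math.} 118 (1983).
\bibitem{St08} J.~Streets, Regularity and expanding entropy for connection Ricci flow, {\em J. Geom. Phys.} 58 (2008).
\bibitem{St26} J.~Streets, Pluriclosed flow on K\"ahler manifolds, arXiv:2611.11614.
\bibitem{Tian} G.~Tian, Smoothness of the universal deformation space of compact Calabi--Yau manifolds and its Petersson--Weil metric, in {\em Mathematical aspects of string theory}, World Scientific, 1987.
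\end{thebibliography}
\end{document}
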